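\documentclass[smallextended,envcountsect]{svjour3}
\smartqed
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\e}{\mathbb{E}\,}
\newcommand{\p}{\mathbb{P}}

\begin{document}

\title{Bounded size bias coupling: the optimal tail bounds, and Erlang's delay formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Optimal tail bounds for bounded size bias coupling}
\institute{}
\maketitle

\begin{abstract}
We determine the largest possible upper and lower tail probabilities of a
nonnegative random variable $X$, with given mean, whose size biased version can
be coupled to lie below $X+c$. The bounds are explicit, and are attained for
every mean, every $c$ and every threshold. At multiples of $c$ the upper tail
bound is Erlang's delay formula. As a consequence, when $c=1$ each tail of $X$
at an integer is at most twice the corresponding Poisson tail, and the constant
2 cannot be lowered.

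We also find the optimal bound on the sum of the two tails, and the optimal
bounds under the variance hypothesis of Cook, Goldstein and Johnson. The results
for a single tail extend to couplings which are bounded only with probability
$p$. They remain optimal there, except for one narrow range of parameters, in
which they are within a factor $p$ of optimal.
\end{abstract}

\section{Introduction and Main Results}\label{sect intro}

Let $X\ge0$ have mean $a\in(0,\infty)$. A random variable $Y$ has the size biased
distribution of $X$, written $Y=^dX^*$, when $\e(Xf(X))=a\,\e f(Y)$ for every
bounded measurable $f$; the survey \cite{AGK} gives background. We study the
hypothesis of Arratia and Baxendale \cite{AB}, and keep their name for it.

\vspace{1ex}
\noindent{\bf BSBC}: $X\ge 0$ has mean $a\in(0,\infty)$, and can be coupled with
some $Y=^dX^*$ so that $Y\le X+c$, where $c\in(0,\infty)$ is a constant.
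\vspace{1ex}

The two tails of $X$ will be denoted by
$$
 F(x):=\p(X\le x),\qquad G(x):=\p(X\ge x).
$$
Ghosh and Goldstein \cite{GG} discovered that a bounded size bias coupling forces
concentration; applications to dependent sums may be found in \cite{BGI,CGJ}.
The main theorem of \cite{AB} states that under {\bf BSBC}, for $x\ge a$ and
$0\le x\le a$ respectively,
\begin{equation}\label{old product}
 G(x)\le\prod_{0\le i\le (x-a)/c}\frac{a}{x-ic},\qquad
 F(x)\le\prod_{0<i\le (a-x)/c}\frac{x+ic}{a}.
\end{equation}
The same paper bounds either tail by
\begin{equation}\label{old mgf}
 (a/x)^{x/c}\,e^{(x-a)/c}.
\end{equation}
Cook, Goldstein and Johnson \cite{CGJ} extended \eqref{old mgf} in two directions:
the coupling need only be bounded with probability $p$, and the mean may be
replaced by a proxy for the variance. For integer valued $X$ and $c=1$, Daly
\cite{Daly} proved that $X$ is smaller than a Poisson variable in the convex
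order. None of these results identifies the largest possible value of $F(x)$ or
$G(x)$ in general, and that is our purpose here.

The answer is related to a formula from queueing theory. In a stationary $M/M/n$
queue with offered load $a<n$, the probability that all $n$ servers are busy is
given by Erlang's delay formula \cite{Erlang},
\begin{equation}\label{erlang}
 C(n,a)=\Big(1+\frac{n-a}{n}\,\frac{n!}{a^n}\sum_{0\le k<n}\frac{a^k}{k!}\Big)^{-1}.
\end{equation}
The number of busy servers satisfies {\bf BSBC} with $c=1$, and we shall see that
no variable satisfying that hypothesis has a larger value of $G(n)$. Below,
$t_+:=\max(t,0)$ and empty products equal 1.

\begin{theorem}\label{thm main}
Assume {\bf BSBC}. Then for $x\ge a$,
\begin{equation}\label{upper}
 G(x)\le U(x,a,c):=\Big(1+\frac{x-a}{a}\sum_{k\ge0}\ \prod_{0<i\le k}
 \frac{(x-ic)_+}{a}\Big)^{-1},
\end{equation}
and for $0\le x\le a$,
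\begin{equation}\label{lower}
 F(x)\le L(x,a,c):=\Big(1+\frac{a-x}{a}\sum_{k\ge1}\ \prod_{0<i\le k}
 \frac{a}{x+ic}\Big)^{-1}.
\end{equation}
For every $a$, $c$ and $x$ in the stated range, each bound is attained by some
$X$ satisfying {\bf BSBC}.
\end{theorem}

\begin{remark}{\bf Scaling.} Dividing $X$ and $Y$ by $c$ turns a coupling bounded
by $c$ into one bounded by 1, and $U$, $L$ are unchanged when $x,a,c$ are divided
by a common factor. From now on we take $c=1$.
\end{remark}

For integers $n>a$, reversing the sum in \eqref{erlang} shows that
$U(n,a,1)=C(n,a)$. Closed forms for real $x$ use the incomplete Gamma functions
$\gamma(s,a)=\int_0^at^{s-1}e^{-t}dt$ and
$\Gamma(s,a)=\int_a^\infty t^{s-1}e^{-t}dt$.

\begin{theorem}\label{thm gamma}
For $x>a$,
\begin{equation}\label{gamma upper}
 U(x,a,1)\le\big(1+(x-a)\,a^{-x}e^{a}\,\Gamma(x,a)\big)^{-1},
\end{equation}
with equality exactly when $x$ is an integer. For $0\le x\le a$,
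\begin{equation}\label{gamma lower}
 L(x,a,1)=\big(1+(a-x)\,a^{-x-1}e^{a}\,\gamma(x+1,a)\big)^{-1}.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor poisson}
Assume {\bf BSBC} with $c=1$, and let $N$ be Poisson with mean $a$. For every
integer $n\ge0$,
$$
 \p(X\ge n)\le2\,\p(N\ge n),\qquad \p(X\le n)\le2\,\p(N\le n).
$$
Neither inequality holds in general with a smaller constant. If the Poisson
probability on the right has the value $P<1/2$, then the factor 2 may be replaced
by $1+1/\log(1/(2P))$.
\end{corollary}

The two tails cannot be extremal at the same time. To describe their sum we need
the partial sums of the series in Theorem \ref{thm main}. For $0\le x\le a\le y$
and $j\ge0$, put
\begin{align*}
 \alpha_j=\alpha_j(x,a)&:=1+\frac{a-x}{a}\sum_{0<k\le j}\ \prod_{0<i\le k}\frac{a}{x+i},\\
 \beta_j=\beta_j(y,a)&:=1+\frac{y-a}{a}\sum_{0\le k<j}\ \prod_{0<i\le k}\frac{(y-i)_+}{a}.
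\end{align*}
Thus $\alpha_0=\beta_0=1$, $\alpha_j\uparrow1/L(x,a,1)$ and
$\beta_j\uparrow1/U(y,a,1)$.

\begin{theorem}\label{thm two}
Assume {\bf BSBC} with $c=1$. Let $0\le x<a<y$ with $y-x>1$, and put
$m=\lceil y-x\rceil-1$. Let $j$ be the least index with $\alpha_j\ge\beta_{m-j}$,
and put $l=m-j$. Then $1\le j\le m$ and
\begin{equation}\label{two sided}
 F(x)+G(y)\le
 \frac{\alpha_j-\alpha_{j-1}+\beta_{l+1}-\beta_l}{\alpha_j\beta_{l+1}-\alpha_{j-1}\beta_l}.
\end{equation}
The bound is attained for all such $x,a,y$.
\end{theorem}

When $y-x\le1$ there is no bound below 1, since $X$ may be supported on $\{x,y\}$.

The Bennett-type inequality in \cite[Theorem 3.4]{CGJ} assumes that the coupling
also satisfies
\begin{equation}\label{proxy}
 a\,\e\big((Y-X)_+\mid X\big)\le v\quad\text{a.s.}
\end{equation}
This implies ${\rm Var}\,X\le v$. When $c=1$ it holds automatically for $v=a$, so
we take $0<v\le a$. The extremal problem for this hypothesis also has an explicit
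solution.

For $x>a$, write $x-a+v=n+\theta$ with $n\ge0$ an integer and $0<\theta\le1$. Let
$\rho$ be the positive root of $\rho(\rho+\theta-v)=v$, and define
\begin{equation}\label{def Uv}
 s_0=\frac1{\min(\rho,a)},\quad s_{k+1}=\frac{1+(\theta+k)s_k}{v},\quad
 U_v(x,a):=\frac1{1+(x-a)s_n}.
\end{equation}
For $0\le x<a$, let $d=\min(1,v/(a-x))$, and define
\begin{equation}\label{def Lv}
 \psi(y)=\frac1a\sum_{k\ge0}\ \prod_{0\le i\le k}\frac{a}{y+iv/a},\qquad
 L_v(x,a):=\frac1{1+(a-x)\psi(x+d)}.
\end{equation}
For $v=a$ these reduce to $U(x,a,1)$ and $L(x,a,1)$.

\begin{theorem}\label{thm var}
Assume {\bf BSBC} with $c=1$, for a coupling which satisfies \eqref{proxy}. Then
$G(x)\le U_v(x,a)$ for $x>a$, and $F(x)\le L_v(x,a)$ for $0\le x<a$. Both bounds
are attained, for every such $x$ and every $0<v\le a$.
\end{theorem}

All of the extremal distributions come from one construction, given in Section
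\ref{sect ladder}. Theorems \ref{thm main} and \ref{thm two} are proved in Section
\ref{sect sums}, Theorem \ref{thm gamma} and Corollary \ref{cor poisson} in Section
\ref{sect gamma}, and Theorem \ref{thm var} in Section \ref{sect var}. Section
\ref{sect p} extends Theorems \ref{thm main} and \ref{thm var} to couplings which
are bounded with probability $p$. Section \ref{sect comparison} measures the gain
over the earlier bounds.

\section{Ladders admitting a 1-bounded size bias coupling}\label{sect ladder}

\begin{lemma}\label{lem ladder}
Let $a>0$, and let $0\le z_0<z_1<\cdots$ be a finite or infinite sequence with
gaps at most 1. Let $r_i\in[0,a]$, with $r_0=a-z_0$, and with $r_i=0$ at the last
index if there is one. Suppose that $q_i=\p(X=z_i)$ are positive, sum to 1, and
satisfy
\begin{equation}\label{balance}
 (z_i-a+r_i)\,q_i=r_{i-1}q_{i-1},\qquad i\ge1.
\end{equation}
Given $X=z_i$, let $Y=z_{i+1}$ with probability $r_i/a$, and $Y=z_i$ otherwise.
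Then $\e X=a$, $Y=^dX^*$ and $X\le Y\le X+1$. Moreover \eqref{proxy} holds if
$r_i(z_{i+1}-z_i)\le v$ for every index $i$ other than the last.
\end{lemma}

\begin{proof}
With $r_{-1}q_{-1}:=0$ we have $a\,\p(Y=z_i)=(a-r_i)q_i+r_{i-1}q_{i-1}=z_iq_i$ for
all $i\ge0$. Summing gives $\e X=a$, and then $Y=^dX^*$. The other claims are
immediate from the definition of $Y$. \qed
\end{proof}

We call this distribution a \emph{ladder}, and a \emph{plain ladder} if $r_i=a$ at
every interior index, meaning every index other than 0 and the last. A plain
ladder is determined by its points. It exists whenever $z_0<a$ and either
$z_i\to\infty$ or the last point exceeds $a$. Solving \eqref{balance} upwards gives,
for interior $k$,
\begin{equation}\label{from below}
 \frac{q_k}{q_0}=\frac{a-z_0}{a}\prod_{0<i\le k}\frac a{z_i}.
\end{equation}
If $n$ is the last index, solving downwards gives
\begin{equation}\label{from above}
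 \frac{q_{n-k-1}}{q_n}=\frac{z_n-a}{a}\prod_{0<i\le k}\frac{z_{n-i}}a
\end{equation}
for $0\le k<n-1$, and also for $k=n-1$ when $z_0=0$.

\begin{example}\label{ex upper}
Given $x>a$, put $n=\lceil x\rceil$ and take the plain ladder on
$z_{n-i}=(x-i)_+$, $0\le i\le n$. Here $z_0=0$, and summing \eqref{from above}
gives $G(x)=q_n=U(x,a,1)$. When $x=n$, this is the distribution of the number of
busy servers in the $M/M/n$ queue.
\end{example}

\begin{example}\label{ex lower}
Given $0\le x<a$, take the plain ladder on $z_i=x+i$, $i\ge0$. Summing
\eqref{from below} gives $F(x)=q_0=L(x,a,1)$. When $x=0$, this is the Poisson
distribution.
\end{example}

\section{Sums of products}\label{sect sums}

Under {\bf BSBC} with $c=1$, the following hold for all real $t$, with $b=a$:
\begin{align}
 \e\big(X1(X\ge t)\big)&\le b\,G(t-1),\label{step upper}\\
 \e\big(X1(X\le t+1)\big)&\ge b\,F(t).\label{step lower}
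\end{align}
Indeed, the left sides are $a\,\p(Y\ge t)$ and $a\,\p(Y\le t+1)$. These
inequalities are the starting point of \cite{AB}, where $X$ on the left is replaced
by the threshold and the result is iterated as far as the mean. We replace $X$ by a
staircase function, and continue the iteration past the mean. (For a different
family of couplings, Johnson and Pek\"oz \cite{JP} also make use of the overshoot
above the threshold.)

\begin{lemma}\label{lem iterate}
Let $X\ge0$ have finite mean, and let $b>0$.

(i) If \eqref{step upper} holds for all $t$, and $y\ge b$, then
$G(y-j)\ge\beta_j(y,b)\,G(y)$ for all $j\ge0$, and $G(y)\le(\e X/b)\,U(y,b,1)$.

(ii) If \eqref{step lower} holds for all $t$, and $0\le x\le b$, then
$F(x+j)\ge\alpha_j(x,b)\,F(x)$ for all $j\ge0$, and $F(x)\le L(x,b,1)$.
\end{lemma}

\begin{proof}
(i) Write $G_j=G(y-j)$ and $t_j=(y-j)_+$. Since $X\ge t_i$ on the event
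$X\ge y-i$,
\begin{equation}\label{stair upper}
 b\,G_{j+1}\ge\e\big(X1(X\ge y-j)\big)\ge\sum_{0\le i<j}(t_i-t_{i+1})G_i+t_jG_j .
\end{equation}
The numbers $\beta_j=\beta_j(y,b)$ satisfy
$$
 b\,\beta_{j+1}=\sum_{0\le i<j}(t_i-t_{i+1})\beta_i+t_j\beta_j .
$$
For $j=0$ this says $b\beta_1=y$, and the difference of consecutive identities is
$b(\beta_{j+1}-\beta_j)=t_j(\beta_j-\beta_{j-1})$; both follow from the definition.
The coefficients on the right are nonnegative, so induction gives
$G_j\ge\beta_jG_0$. The second inequality in \eqref{stair upper} now gives
$\e X\ge b\beta_{j+1}G_0$, and we let $j\to\infty$.

(ii) Write $F_j=F(x+j)$. Since $X\le x+i$ on the event counted by $F_i$,
$$
 b\,F_j\le\e\big(X1(X\le x+j+1)\big)\le(x+j+1)F_{j+1}-\sum_{0\le i\le j}F_i .
$$
The numbers $\alpha_j=\alpha_j(x,b)$ satisfy
$(x+j+1)\alpha_{j+1}=b\alpha_j+\sum_{0\le i\le j}\alpha_i$, because
$(x+1)\alpha_1=b+1$ and $(x+j+1)(\alpha_{j+1}-\alpha_j)=b(\alpha_j-\alpha_{j-1})$.
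Induction gives $1\ge F_j\ge\alpha_jF_0$, and again we let $j\to\infty$. \qed
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm main}.}
The bounds are Lemma \ref{lem iterate} with $b=a$. They are attained in Examples
\ref{ex upper} and \ref{ex lower}, and by the constant $X=a$ when $x=a$. \qed

\vspace{2ex}
\noindent{\bf Proof of Theorem \ref{thm two}.}
Since $m\ge1$ we have $\alpha_0<\beta_m$ and $\alpha_m>\beta_0$, so $1\le j\le m$.
Since $x+m<y$, the events $X\le x+i$ and $X\ge y-(m-i)$ are disjoint for
$0\le i\le m$. Taking $i=j-1$ and $i=j$, Lemma \ref{lem iterate} gives
\begin{equation}\label{two lines}
 \alpha_{j-1}F(x)+\beta_{l+1}G(y)\le1,\qquad \alpha_jF(x)+\beta_lG(y)\le1 .
\end{equation}
Multiply the first inequality by $\alpha_j-\beta_l\ge0$, the second by
$\beta_{l+1}-\alpha_{j-1}>0$, and add. Both $F(x)$ and $G(y)$ receive the positive
coefficient $\alpha_j\beta_{l+1}-\alpha_{j-1}\beta_l$, and \eqref{two sided} follows.

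For equality, take the plain ladder on the $m+2$ points
$$
 x,\ x+1,\ \dots,\ x+j,\quad y-l,\ \dots,\ y-1,\ y,
$$
whose middle gap is $y-x-m\in(0,1]$. By \eqref{from below} the lowest $i+1$ points
have total mass $\alpha_iF(x)$ for $i\le j$. By \eqref{from above} the highest
$i+1$ points have total mass $\beta_iG(y)$ for $i\le l+1$. Hence both inequalities
in \eqref{two lines} are equalities. \qed

\section{Gamma and Poisson bounds}\label{sect gamma}

\noindent{\bf Proof of Theorem \ref{thm gamma}.}
For $x>0$ let
$$
 S(x)=\frac1a\sum_{k\ge0}\prod_{0<i\le k}\frac{(x-i)_+}a,\qquad
 I(x)=\int_1^\infty u^{x-1}e^{a(1-u)}du=a^{-x}e^a\Gamma(x,a).
$$
Then $aS(x+1)=1+xS(x)$, and integration by parts gives $aI(x+1)=1+xI(x)$. For
$0<x\le1$ we have $I(x)\le1/a=S(x)$, with equality only at $x=1$. Hence $I\le S$,
with equality exactly at the integers, and this is \eqref{gamma upper}.

For \eqref{gamma lower}, expand the exponential and use the Beta integral:
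$$
 a^{-x-1}e^a\gamma(x+1,a)=\int_0^1u^xe^{a(1-u)}du
 =\sum_{k\ge0}\frac{a^k}{(x+1)\cdots(x+k+1)} . \eqno{\qed}
$$

\noindent{\bf Proof of Corollary \ref{cor poisson}.}
Let $N_s$ be Poisson with mean $s$, and let $P(s)$ denote $\p(N_s\ge n)$ or
$\p(N_s\le n)$, according to the tail considered. We may assume $P:=P(a)<1/2$. A
Poisson distribution with integer mean $n$ has median $n$, see \cite{Choi}, so
$P(n)\ge1/2$. It follows that $a<n$ in the case of the upper tail, and $a>n$ in
the case of the lower tail. Put $t=|n-a|$ and $\kappa=\log(1/(2P))$.

The function $P(s)$ is the distribution function or the survival function of a
Gamma distribution with shape at least 1, so it is log-concave. Since
$\log P(n)-\log P(a)\ge\kappa$, we get $P(s)\le Pe^{-\kappa|s-a|/t}$ for $s$ on the
opposite side of $a$ from $n$. In the two cases respectively, put
$$
 D=\e(N-n)_+=\int_0^aP(s)\,ds,\qquad D=\e(n-N)_+\le\int_a^\infty P(s)\,ds .
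$$
In either case $D\le Pt/\kappa$.

Let $H=\max(n,a)\,\p(N=n)$. The identity $\e(Nf(N))=a\,\e f(N+1)$ gives $D=H-tP$
in both cases. The bound in Theorem \ref{thm main} is therefore
\begin{equation}\label{poisson form}
 \frac{H}{H+t(1-P)}=\frac{D+tP}{D+t}\le P\,\frac{1+\kappa}{P+\kappa}.
\end{equation}
The last fraction is at most $1+1/\kappa$. It is also at most 2, because
$\kappa\ge1-2P$. To see that 2 is best possible, take $X$ to be the constant $a=n$
and let $n\to\infty$. \qed

\section{Variance bounds}\label{sect var}

We prove Theorem \ref{thm var} by constructing a test function for each tail. The
method of combining a monotone solution of the Stein--Chen equation with a
one-sided coupling is familiar from Poisson approximation, see \cite{BHJ,DLU}. Here
the function must be defined off the lattice, and must control jumps of every size
up to 1.

We begin with the upper tail, using the notation of \eqref{def Uv}. The function
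$t\mapsto t(t+\theta-v)$ is increasing for $t\ge(v-\theta)_+$. Evaluating it at $v$
and at $v+1-\theta$ shows that $v\le\rho\le v+1-\theta$. Put
$$
 r_0=\min(\rho,a),\qquad z_0=a-r_0,\qquad z_{k+1}=a-v+\theta+k\quad(0\le k\le n).
$$
Then $z_{n+1}=x$, and since $v\le r_0\le\rho$ and $z_1-z_0=r_0+\theta-v$,
\begin{equation}\label{first gap}
 0\le z_0\le a-v<z_1\le z_0+1,\qquad r_0(z_1-z_0)\le v .
\end{equation}

\begin{lemma}\label{lem g}
Let $x>a$ and $0<v\le a$. There is a convex nondecreasing function
$g:[0,\infty)\to[0,\infty)$ with $g(x)=s_n$ and
\begin{equation}\label{stein g}
 v\,\big(g(y+1)-g(y)\big)\le1+(y-a)g(y)\qquad\text{for all }y\ge0 .
\end{equation}
If $v=a$ or $v\le a-3$, it can be chosen so that $g\ge1/a$.
\end{lemma}

\begin{proof}
Define an affine function $h$, with slope $h'$, by
$$
 h(y)=\frac{\rho+y-z_0}{\rho^2+v}\ \text{ if }\rho<a,\qquad
 h(y)=\frac1a\ \text{ if }\rho\ge a,
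$$
and let $\sigma(y)=1+(y-a)h(y)-vh'$. In the first case $z_1-z_0=v/\rho$ and
$\sigma(y)=(y-z_0)^2/(\rho^2+v)$. In the second case $z_0=0$ and $\sigma(y)=y/a$.
In both cases $h(z_1)=s_0$, and $\sigma$ is convex and nonnegative on
$[0,\infty)$ with $\sigma(z_0)=0$.

Let $g=h_+$ on $[0,z_0+1]$, and extend $g$ by
\begin{equation}\label{extend g}
 v\,g(y+1)=1+(y-a+v)g(y),\qquad y\ge z_0 .
\end{equation}
The two definitions agree at $z_0+1$ because $\sigma(z_0)=0$. By \eqref{first gap}
we have $g(z_1)=s_0$, and then \eqref{extend g} gives $g(z_{k+1})=s_k$ for
$0\le k\le n$.

For $y\ge z_0$, \eqref{stein g} holds with equality. For $y<z_0$ its left side is
at most $vh'$. It then follows from $\sigma(y)\ge0$ if $h(y)\ge0$, and from
$vh'\le1$ if $h(y)<0$.

On $[0,z_0+2]$ we have $g(y)=h(y)_++\sigma(\max(y-1,z_0))/v$, which is convex and
nondecreasing. Suppose $g$ has these two properties on $[0,t]$, where
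$t\ge z_0+2$. Then so does $(y-a+v)g(y)$ on $[a-v,t]$, and by \eqref{extend g} so
does $g$ on $[a-v+1,t+1]$. Since $a-v+1<t$ by \eqref{first gap}, the two intervals
overlap in more than a point, and $g$ has both properties on $[0,t+1]$. By induction
it has them everywhere.

It remains to prove the last claim. If $\rho\ge a$, which includes the case $v=a$,
then $g\ge1/a$ already. Suppose $\rho<a$ and $v\le a-3$. Then $z_0>a-v-1\ge2$, so
$z_0^2>a-v$, and
$$
 a(\rho+1-z_0)=(\rho+z_0)(\rho+1-z_0)=\rho^2+a-z_0^2<\rho^2+v .
$$
Thus $g(1)<1/a<g(z_1)$, and $g(y_*)=1/a$ for some $y_*\in(1,z_1)$. We claim that
$\tilde g=\max(g,1/a)$ satisfies \eqref{stein g}. For $y\ge y_*$ nothing has
changed. For $y<y_*$, convexity and \eqref{stein g} at $y_*$ give
$$
 v\big(\tilde g(y+1)-\tilde g(y)\big)\le(y+1-y_*)_+\,\frac{y_*}a\le\frac ya
 =1+(y-a)\tilde g(y),
$$
where the second inequality uses $(y_*-1)(y-y_*)\le0$. Since $\tilde g(x)=g(x)$,
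we may replace $g$ by $\tilde g$. \qed
\end{proof}

\begin{lemma}\label{lem f}
Let $0\le x<a$ and $0<v\le a$. There is a bounded continuous function $f>0$ on
$[0,\infty)$ with the following property. If $y\ge0$, and $Z$ is a random variable
with $0\le Z\le y+1$ and $a\,\e(Z-y)_+\le v$, then
\begin{equation}\label{stein f}
 1+a\,\e f(Z)-yf(y)\ge\frac{1(y\le x)}{L_v(x,a)} .
\end{equation}
\end{lemma}

\begin{proof}
Use the notation of \eqref{def Lv}, and put $\delta=v/a$ and $z=x+d$. Note that
$d\ge\delta$. The function $\psi$ is positive, smooth, decreasing and convex on
$(0,\infty)$, and
\begin{equation}\label{psi}
 y\psi(y)=1+a\psi(y+\delta).
\end{equation}
Hence $(y-a)\psi(y)=1-a(\psi(y)-\psi(y+\delta))$ is nondecreasing, and in
particular
\begin{equation}\label{psi slope}
 \psi(z)+(z-a)\psi'(z)\ge0 .
\end{equation}

Suppose first that $d=v/(a-x)$. Let $f=\psi$ on $[z,\infty)$, and continue $f$ to
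the left along the tangent at $z$. Then $f$ is convex and decreasing, so by Jensen's
inequality the left side of \eqref{stein f} is at least
$$
 R(y):=1+af(y+\delta)-yf(y).
$$
For $y\ge z-\delta$ we have $R(y)\ge0$. This is clear if $y=0$, and otherwise it
follows from \eqref{psi} and $f\le\psi$. For $y\le z-\delta$ we have
$R(y)=1+v\psi'(z)+(a-y)f(y)$, so by \eqref{psi slope}
$$
 R'(y)=(a-y)\psi'(z)-f(y)\le(a-z)\psi'(z)-\psi(z)\le0 .
$$
Thus $R\ge0$ everywhere. As $x\le z-\delta$, for $y\le x$ we also have
$$
 R(y)\ge R(x)=1+v\psi'(z)+(a-x)\big(\psi(z)-d\,\psi'(z)\big)=1+(a-x)\psi(z).
$$

Now suppose that $d=1<v/(a-x)$. Let $f(y)=\psi(\bar y)$, where
$\bar y=\max(y,z)$. Since $\max(Z,z)\le\bar y+(Z-y)_+$, Jensen's inequality gives
$\e f(Z)\ge\psi(\bar y+\delta)$. So the left side of \eqref{stein f} is at least
$1+a\psi(\bar y+\delta)-\bar y\psi(\bar y)=0$. If $y\le x$ then $Z\le z$, and the
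left side equals $1+(a-y)\psi(z)\ge1+(a-x)\psi(z)$. \qed
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm var}.}
Let $x>a$, take $g$ from Lemma \ref{lem g}, and put $\hat g(y)=g(\min(y,x))$. Since
$g$ is convex and nondecreasing, on the event $Y\le X+1$ we have
\begin{equation}\label{increment}
 \hat g(Y)-\hat g(X)\le(Y-X)_+\big(g(X+1)-g(X)\big)1(X<x).
\end{equation}
By \eqref{proxy} and \eqref{stein g},
$$
 \e\big((X-a)\hat g(X)\big)=a\,\e\big(\hat g(Y)-\hat g(X)\big)
 \le\e\Big(\big(1+(X-a)g(X)\big)1(X<x)\Big).
$$
The terms $(X-a)g(X)1(X<x)$ cancel, and what remains implies
$(x-a)s_nG(x)\le1-G(x)$. This is the upper tail bound.

For equality, take the ladder on $z_0,\dots,z_{n+1}$ with $r_0$ as above, $r_k=v$
for $1\le k\le n$, and $r_{n+1}=0$. It satisfies \eqref{proxy}, by \eqref{first gap}
and Lemma \ref{lem ladder}. The relations \eqref{balance} read
$r_kq_k=(\theta+k)q_{k+1}$ for $k<n$, and $r_nq_n=(x-a)q_{n+1}$. Induction on $k$
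gives $q_0+\dots+q_k=s_kr_kq_k$ for $k\le n$. Hence $1-q_{n+1}=(x-a)s_nq_{n+1}$,
that is, $G(x)=U_v(x,a)$.

Now let $0\le x<a$. Apply \eqref{stein f} to the conditional distribution of $Y$
given $X=y$, and average over $y$. Since $a\,\e f(Y)=\e(Xf(X))$, the result is
$1\ge F(x)/L_v(x,a)$. For equality, take the plain ladder on $x$ and the points
$x+d+iv/a$, $i\ge0$. It satisfies \eqref{proxy} because $(a-x)d\le v$, and summing
\eqref{from below} gives $F(x)=L_v(x,a)$. \qed

\section{Couplings bounded with probability $p$}\label{sect p}

In this section $X\ge0$ has mean $a\in(0,\infty)$ and is coupled with $Y=^dX^*$, but
{\bf BSBC} is not assumed. Fix $0<p\le1$. The hypotheses of the next two theorems
are those of \cite[Theorems 3.3 and 3.4]{CGJ}, scaled so that $c=1$. Conditions on
elementary conditional probabilities are imposed whenever those are defined.

\begin{theorem}\label{thm p}
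(i) If $\p(Y\le X+1\mid Y\ge t)\ge p$ for all $t$, then
$$
 G(x)\le p\,U(x,a/p,1)\qquad\text{for }x\ge a/p .
$$
(ii) If $\p(Y\le X+1\mid X\le t)\ge p$ for all $t$, then
$$
 F(x)\le L(x,pa,1)\qquad\text{for }0\le x\le pa .
$$
Both bounds are best possible, for all values of the parameters.
\end{theorem}

\begin{theorem}\label{thm p var}
Let $B$ be an event on which $Y\le X+1$, and suppose that
$a\,\e((Y-X)_+1_B\mid X)\le v$ a.s., where $0<v\le a$.

(i) If $\p(B\mid Y)\ge p$ a.s., then $G(x)\le U_{v/p}(x,a/p)$ for $x>a/p$. If in
addition $v=a$ or $v\le a-3p$, then $G(x)\le p\,U_{v/p}(x,a/p)$. The value
$p\,U_{v/p}(x,a/p)$ is attained for all values of the parameters.

(ii) If $\p(B\mid X)\ge p$ a.s., then $F(x)\le L_{\min(v,pa)}(x,pa)$ for
$0\le x<pa$. This bound is best possible, for all values of the parameters.
\end{theorem}

\noindent{\bf Proof of Theorems \ref{thm p} and \ref{thm p var}.}
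\emph{Upper tails.} Put $b=a/p$ and $w=v/p$. The hypothesis of Theorem
\ref{thm p}(i) gives $p\,\p(Y\ge t)\le G(t-1)$. This is \eqref{step upper}, so Lemma
\ref{lem iterate}(i) gives the bound.

For Theorem \ref{thm p var}(i), take $g$ from Lemma \ref{lem g} with $b,w$ in place
of $a,v$, and put $k(y)=g(\min(y,x))-g(0)\ge0$. Using $\p(B\mid Y)\ge p$, and then
\eqref{increment} and \eqref{stein g}, we find
\begin{align*}
 \e(Xk(X))&=a\,\e k(Y)\le b\,\e(k(Y)1_B)\\
 &\le b\,\e k(X)+\e\Big(\big(1+(X-b)g(X)\big)1(X<x)\Big).
\end{align*}
After the same cancellation as before, this gives
$$
 G(x)\le\frac{1-(b-a)g(0)}{1+(x-b)g(x)}=\big(1-(b-a)g(0)\big)\,U_w(x,b).
$$
The first factor is at most 1. If $w=b$ or $w\le b-3$ we may take $g(0)\ge1/b$, and
then it is at most $p$.

For sharpness, let $(Z,Z')$ be the extremal coupling with mean $b$ from Theorem
\ref{thm main}, or from Theorem \ref{thm var} with $w$ in place of $v$. Let $B$ be an
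independent event of probability $p$, and put $X=Z1_B$ and $Y=Z'$. Then $\e X=a$,
$Y=^dX^*$ and $\p(B\mid Y)=p$. In the second case also
$a\,\e((Y-X)_+1_B\mid X)\le aw/b=v$. So the hypotheses hold, and
$G(x)=p\,\p(Z\ge x)$.

\emph{Lower tails.} Put $b=pa$ and $w=\min(v,b)$. The hypothesis of Theorem
\ref{thm p}(ii) gives $\p(Y\le t+1)\ge pF(t)$. This is \eqref{step lower}, so Lemma
\ref{lem iterate}(ii) gives the bound.

For Theorem \ref{thm p var}(ii), shrink $B$ by independent randomization so that
$\p(B\mid X)=p$. The conditional distribution of $Y$, given $B$ and $X=y$, then meets
the requirements of Lemma \ref{lem f} with $b,w$ in place of $a,v$. Averaging
\eqref{stein f} over the distribution of $X$, and using $f>0$,
$$
 \frac{F(x)}{L_w(x,b)}\le1+a\,\e(f(Y)1_B)-\e(Xf(X))\le1 .
$$

For sharpness, again let $(Z,Z')$ be the extremal coupling with the parameters $b$
and, where relevant, $w$. Given $0<\varepsilon<1$, define $M$ by
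$(1-\varepsilon)b+\varepsilon M=a$. Independently of $(Z,Z')$, let $(X,Y)$ be
$$
 (Z,Z'),\quad (Z,M),\quad (M,M)
$$
with probabilities $(1-\varepsilon)p$, $(1-\varepsilon)(1-p)$ and $\varepsilon$. Let
$B$ be the event that the first or third choice is made. Size biasing $X$ gives its
$Z$ component the weight $(1-\varepsilon)b/a=(1-\varepsilon)p$, so $Y=^dX^*$. Also
$\p(B\mid X)\ge p$ and, where relevant, $a\,\e((Y-X)_+1_B\mid X)\le w$. So the
hypotheses hold, and $F(x)\ge(1-\varepsilon)\p(Z\le x)$. Let $\varepsilon\to0$. \qed

\begin{remark}
One case is not settled. In Theorem \ref{thm p var}(i) with $p<1$ and $a-3p<v<a$, we
have shown only that the supremum of $G(x)$ lies between $p\,U_{v/p}(x,a/p)$ and
$U_{v/p}(x,a/p)$.
\end{remark}

\section{Comparison of the bounds}\label{sect comparison}

\subsection{Size of the gain}

Since $U$ and $L$ are attained, they are at most \eqref{old product} and
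\eqref{old mgf}, and at most any other bound which depends only on $x,a,c$. The
following table shows the difference for $a=100$ and $c=1$.
$$
\begin{array}{c|cccc}
 &\ \text{product \eqref{old product}}\ &\ \text{bound \eqref{old mgf}}\
 &\ \text{Theorem \ref{thm main}}\ &\ \text{Poisson tail}\\ \hline
 G(120)&0.14&0.15&0.033&0.028\\
 F(80)&0.13&0.12&0.026&0.023
\end{array}
$$

For a fixed integer $a$ and integers $n\to\infty$, the product bound on $G(n)$ is
$a^{n-a}a!/n!$, while $U(n,a,1)\sim e^{-a}a^n/n!$. The ratio tends to
$e^aa!/a^a>\sqrt{2\pi a}$.

Next let $a\to\infty$ with $|n-a|/\sqrt a\to t>0$. Then \eqref{old product} and
\eqref{old mgf} tend to $e^{-t^2/2}$. By the left side of \eqref{poisson form} and
the local and central limit theorems, the optimal bound for either tail tends to
$$
 \frac{\varphi(t)}{\varphi(t)+t\,\Phi(t)},
$$
where $\varphi$ and $\Phi$ are the standard normal density and distribution function.
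For the delay formula this limit is due to Halfin and Whitt \cite{HW}. It is
asymptotic to $1-\Phi(t)$ as $t\to\infty$, so the factor of order $1/t$ which is
missing from the earlier bounds is recovered.

\subsection{Hoeffding bounds and convex ordering}

Sums of independent $[0,1]$-valued variables satisfy {\bf BSBC} with $c=1$, see
\cite{AB}, and so do sums of negatively related indicators, see \cite{DLU}. For such
sums the Chernoff--Hoeffding estimate in terms of the mean alone is \eqref{old mgf},
see \cite{Hoeffding,Janson}. For integer valued $X$, the convex ordering of
\cite{Daly} can be combined with the tail comparison method of Bentkus \cite{Bentkus}
to give the Poisson tail multiplied by $e$. Corollary \ref{cor poisson} replaces $e$
by 2, and by a factor tending to 1 as the tail becomes small, for every $X$ satisfying
{\bf BSBC} with $c=1$.

If $X=\sum_iX_i$ with independent $X_i\in[0,1]$, the usual coupling replaces one
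summand by an independent size biased copy, and it satisfies \eqref{proxy} with
$v=\sum_i\e X_i^2$. When $n=x-a+v$ is an integer greater than $v$, we have $\theta=1$
and $\rho=v$ in \eqref{def Uv}, so that $U_v(x,a)=C(n,v)$. Theorem \ref{thm var} and
\eqref{poisson form} then give
$$
 \p(X-a\ge n-v)\le C(n,v)\le2\,\p(N_v\ge n),
$$
with $N_v$ Poisson of mean $v$. Our statements of optimality refer to the coupling
hypotheses; within the smaller class of independent sums, better bounds may hold.

\end{document}
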